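\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\ensuremath{\mathcal{G}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{open}{Open question}

\title{Strict, blind, fast:\\ Near-linear token forwarding in temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-gossip problem, $k$ tokens must reach all $n$ vertices of a network that changes in every round but stays connected. Each vertex may forward one token per round to its neighbors. If the network is chosen after the tokens, then $\Omega(nk/\log n)$ rounds are needed, even under central control. Dutta et al.\ (2013) and Augustine et al.\ (2016) asked whether linear or near-linear time is possible against weaker adversaries. For $k=n$, the best known schedules had length about $n^{3/2}$, even with the entire future known.

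We answer this question for centralized algorithms and an oblivious adversary. A randomized scheduler that knows only the \emph{past} of the network finishes in $O((n+k)\log^3 n)$ rounds. Linear time is impossible in this setting, as $n$ tokens require $\Omega(n\log\log n)$ rounds. If the current network is also known, then $O(n\log n+k\log^2 n)$ rounds suffice. Our main tool resembles the dilation technique, which turns non-strict journeys into strict ones. With our tool, the cost in time is additive instead of multiplicative.
\end{abstract}

\section{Introduction}

A temporal graph is here a sequence $\G=(G_1,G_2,\dots)$ of connected undirected graphs on a common set $V$ of $n$ vertices. Since the work of Kuhn, Lynch, and Oshman~\cite{KLO}, such sequences have been a standard model for networks whose links change unpredictably. One of the basic tasks in this model is \emph{$k$-gossip}, in which $k$ tokens must be brought to every vertex. An algorithm is \emph{token-forwarding} if it only stores, copies, and sends tokens, without combining them.

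In a static network, $O(n+k)$ rounds are enough~\cite{Topkis}. In a temporal graph, flooding the tokens one by one takes $O(nk)$ rounds~\cite{KLO}. This gap has been examined from several angles, including lower bounds~\cite{DPRSV,HKu}, network coding~\cite{HKa}, random walks~\cite{DMP}, and smoothed analysis~\cite{DFGN}. In particular, Dutta, Pandurangan, Rajaraman, Sun, and Viola~\cite{DPRSV} proved that token forwarding needs $\Omega(nk/\log n)$ rounds, for $k\le n$, if an adversary picks each graph after seeing which tokens are about to be sent. Their bound applies to centralized algorithms too.

Much less is known when the adversary is \emph{oblivious}, that is, when $\G$ is arbitrary but fixed beforehand. Both~\cite{DPRSV} and Augustine, Avin, Liaee, Pandurangan, and Rajaraman~\cite{AALPR} name the existence of a linear or near-linear bound as their central question. The best upper bounds we know of for arbitrary inputs are the following, all of them centralized. If all of $\G$ is known in advance, there is a schedule of length $O(n\min\{k,\sqrt{k\log n}\})$~\cite{DPRSV}. If, in addition, a vertex may send different tokens to different neighbors (\emph{unicast}), there is one of length $O((n+k)\log^2 n)$~\cite{DPRSV}. With unicast but no knowledge of the future, $\min\{nk,\tilde O((n+k)\sqrt n)\}$ rounds suffice~\cite{AALPR}. Polynomial lower bounds for particular families of algorithms are also given in~\cite{AALPR}.

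We show that near-linear time needs neither unicast nor knowledge of the future. Our main algorithm works in the very model of the $\Omega(nk/\log n)$ lower bound, except that the adversary is oblivious, and it takes $O((n+k)\log^3 n)$ rounds. We also show that linear time cannot be achieved in this model. When more of $\G$ is known, we obtain fewer logarithmic factors, including an improvement of the offline unicast bound. Our algorithms are centralized, like the three above. The main one has a fully distributed version, but that version is near-optimal only for $k\ge n^2$.

Our main tool resembles the \emph{dilation technique} of Casteigts, Corsini, and Sarkar~\cite{CCS}. Their technique makes non-strict journeys strict by spreading a snapshot over many time steps, and then separates conflicting contacts by a coloring. Gossip is trivial with non-strict journeys, so this is the kind of transformation we need. However, dilation multiplies the lifetime by a factor of $n$ or more, and an algorithm cannot ask the network to repeat a snapshot. Our tool avoids both obstacles by advancing many journeys together and letting them exchange their loads.

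Section~\ref{sec:def} describes the settings. Section~\ref{sec:blind} contains the lower bound, followed by the techniques that lead to the main algorithm. Section~\ref{sec:more} gives the sharper bounds, and Section~\ref{sec:conclusion} lists some open questions.

\section{Temporal graphs and gossip}
\label{sec:def}

The graph $G_t$ is the \emph{snapshot} of round $t$. A \emph{journey} is a path whose successive edges are taken from snapshots of non-decreasing index. It is \emph{strict} if the indices increase.

Initially, each of the $k$ tokens is held by at least one vertex. In round $t$, every vertex may send one token that it held before the round, and this token is received by all its neighbors in $G_t$. Vertices keep all the tokens they receive. In the unicast variant, which we use only in Section~\ref{sec:unicast}, every edge may instead carry one token in each direction.

\subsection{Blind / Sighted / Offline}

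The tokens to be sent are chosen by a \emph{scheduler}, which knows their initial positions and may use random bits. The graph $\G$ does not depend on these bits. We distinguish three settings, according to what the scheduler knows when it chooses the tokens of round $t$.
\begin{itemize}
\item \emph{Blind}: it knows $G_1,\dots,G_{t-1}$.
\item \emph{Sighted}: it knows $G_1,\dots,G_t$.
\item \emph{Offline}: it knows all of $\G$.
\end{itemize}
Upper bounds in the blind setting hold in the other two, with or without unicast. Randomness is essential for a blind scheduler. Indeed, the choices of a deterministic one can be predicted, so the lower bound of~\cite{DPRSV} applies to it.

Throughout, $n$ is sufficiently large, and \emph{with high probability} means with probability $1-O(n^{-2})$. We prove the upper bounds for $k\le n$. For larger $k$, split the tokens into batches of at most $n$ and repeat each batch until it succeeds. The stated bounds then hold in expectation.

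\subsection{The role of strictness}

Suppose that a token could be forwarded during the round in which it is received. As every snapshot is connected, the $i$-th token could then reach everyone in round $i$, with each vertex sending a single token. Gossip would take $k$ rounds, even for a blind scheduler. The whole difficulty thus lies in the fact that tokens follow strict journeys, and our question is how much this restriction costs.

\section{The cost of gossip in the blind setting}
\label{sec:blind}

We first separate the blind setting from the static one, and then present three techniques that together give a near-linear algorithm.

\subsection{A separation: ``blind'' vs.\ ``static''}

The following bound has the same origin as the $\Omega(n\log\log n)$ bound of Karp et al.~\cite{KSSV} on the number of messages in address-oblivious rumor spreading.

\begin{theorem}
\label{th:lower}
Let each of $k\le n$ tokens start at exactly one vertex. For every blind scheduler, there is a temporal graph whose snapshots are paths, on which gossip is completed within $(k\ln\ln n)/28$ rounds with probability at most $1/2$.
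\end{theorem}

\begin{proof}
Let the snapshots be independent, uniformly random Hamiltonian paths. If a token is missing from a fraction $\ep$ of the vertices, give it the potential
\[
\ln\ln\big(4/\max\{\ep,n^{-1/10}\}\big).
\]
Fix the history and the tokens chosen for some round. The snapshot of this round is still uniformly random. Consider a token with $\ep>n^{-1/10}$, as the potential of the other tokens cannot change. Let $s$ be the number of vertices that send it, let $\ep'$ be its missing fraction after the round, and let $\delta=1-\ep'/\ep$. Two given vertices are adjacent with probability $2/n$, so $\E[\delta]\le 2s/n$.

Cut the path into $\lfloor n/3\rfloor$ triples of consecutive vertices, and count the triples in which all three vertices miss the token. This number has mean at least $\ep^3n/4\ge n^{0.7}/4$, and exchanging two vertices changes it by at most~$1$. By the bounded differences inequality for permutations~\cite{McD}, it is at least $\ep^3n/8$, except with probability $\exp(-\Omega(n^{0.4}))$. The middle vertex of such a triple does not receive the token.

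Outside the exceptional event, we thus have $4/\ep'\le(4/\ep)^3$, so the potential grows by at most $\ln 3$. If $\delta\le1/2$, it also grows by at most $\ln(\ep/\ep')\le2\delta$. Hence it grows by at most $3\delta$, whatever the value of $\delta$. In the exceptional event, it grows by at most $\ln\ln(4n)$.

The values of $s$ sum to at most $n$ over all tokens. The expected growth of the total potential is therefore at most $6+o(1)\le7$ per round. To complete gossip, it must grow by at least
\[
k\big(\ln\ln(4n^{1/10})-\ln\ln 8\big)\ge (k\ln\ln n)/2.
\]
By Markov's inequality, this happens within $(k\ln\ln n)/28$ rounds with probability at most $1/2$. By averaging, the same holds for some fixed sequence of paths.
\end{proof}

\subsection{Techniques}

\subsubsection{Dilation by shifting: ``non-strict'' $\to$ ``strict''}

If a snapshot is repeated, as in~\cite{CCS}, a token can follow a path of that snapshot at the speed of one edge per round. Several tokens can do so in a pipeline, and then one token enters the path and another one leaves it in every round. We keep this pipeline running even when the path changes. Related mechanisms appear in the slide protocol of Afek, Gafni, and Ros\'en~\cite{AGR} and in the load balancing routine of~\cite{AALPR}.

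The following objects exist only in the records of the scheduler. A \emph{parcel} is created at some vertex, called its \emph{origin}, and has a \emph{label}, which is the name of a token. Distinct parcels may have the same label. A parcel is \emph{genuine} if its origin holds that token when the parcel is created. An \emph{item} is either a parcel or a \emph{blank}. A \emph{lane} consists of one register per vertex, each containing one item, initially a blank.

We maintain the invariant that a vertex holds the token of every genuine parcel in its registers. To \emph{send a register} means to send this token if the register contains a genuine parcel, and to send no token otherwise.

\begin{definition}[Shift]
Let $(v_0,\dots,v_m)$ be a path of $G_t$, with $m\ge0$. A \emph{shift} of a lane along this path, with an item $a$ as \emph{input}, makes the following simultaneous changes. The register of $v_0$ receives $a$. For $i<m$, the item of $v_i$ moves to $v_{i+1}$. The item of $v_m$ leaves the lane and is called the \emph{output}.
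\end{definition}

\begin{lemma}[Dilation by shifting]
\label{lem:shift}
Suppose that $v_0,\dots,v_{m-1}$ send their registers of the lane in round $t$, and that $v_0$ holds the token of the input (if genuine) by the end of this round. Then the shift preserves the invariant, and $v_m$ holds the token of the output (if genuine).

Moreover, after any sequence of shifts in a lane, each input has been output at most once, at most $n$ inputs have not been output, and all other outputs are among the $n$ initial blanks.
\end{lemma}

\begin{proof}
Each $v_{i+1}$ receives what $v_i$ sends, and the output was already stored at $v_m$. For the second part, a shift neither duplicates nor destroys items, and the lane always contains exactly $n$ of them.
\end{proof}

Thus, any number of non-strict journeys can be imitated with an additive loss of $n$, if we do not mind which parcel comes out. Furthermore, if every vertex sends its register, then the path can be chosen \emph{after} the round. This makes shifts available to a blind scheduler. Here is a first application.

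\begin{lemma}[Gathering]
\label{lem:gather}
For any vertex $r$, a deterministic blind scheduler can bring $k\le n$ tokens to $r$ in $3n(\lfloor\log_2k\rfloor+1)$ rounds.
\end{lemma}

\begin{proof}
Suppose that $r$ misses $j\ge1$ tokens, and take a new lane, which all vertices send. For each missing token, spend $\lceil2n/j\rceil$ rounds shifting from a vertex that holds it to $r$, each time with a new parcel for this token as input. This takes at most $2n+j\le3n$ rounds. At most $n$ of these parcels are not output, so at most $j/2$ tokens are still missing. Repeat $\lfloor\log_2k\rfloor+1$ times.
\end{proof}

We always let gathering last for exactly this many rounds, so that later steps begin at fixed times.

\subsubsection{Exchange technique: one destination $\to$ many destinations}

We now want to serve many vertices at once. The obstacle is that many paths may go through one vertex, which can send only one token. Its neighbors then receive copies of the same parcel, and later snapshots could lead all these copies to the same destination. We will show that a destination either avoids most of these duplicates, or has another way of obtaining new parcels.

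Let $Z\subseteq V$ be a set of \emph{terminals}. A \emph{spider} consists of a vertex $c$, called its \emph{center}, together with paths from at least two terminals to $c$ that are disjoint except at $c$. The center may be one of these terminals, and the spider contains no further terminals. The \emph{leg} of a terminal $y$ is the set of vertices strictly between $y$ and $c$. The next lemma is due to Klein and Ravi; we recall its short proof.

\begin{lemma}[\cite{KR}]
\label{lem:spider}
A connected graph with at least two terminals contains vertex-disjoint spiders that cover all the terminals.
\end{lemma}

\begin{proof}
In a rooted spanning tree, take a deepest vertex $c$ whose subtree contains at least two terminals. The subtree of each child of $c$ contains at most one, so the paths from these terminals to $c$ form a spider. If exactly one terminal lies outside the subtree of $c$, add its path to $c$ to the spider. If at least two do, delete the subtree and continue.
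\end{proof}

\begin{lemma}[Exchange technique]
\label{lem:exchange}
Let $|Z|\ge2$ and $T=315n$. There is a blind randomized procedure of $T$ rounds in which terminals create parcels and items are delivered to terminals, such that:
\begin{enumerate}
\item the creation and movement of parcels depend only on $Z$, the snapshots, and the random bits of the procedure, and not on the labels or on who holds which tokens;
\item every $y\in Z$ is delivered at most one item per round, and no parcel of origin $y$;
\item for every $y\in Z$, the expected number of distinct parcels delivered to $y$ is at least $n$.
\end{enumerate}
A terminal holds the token of every genuine parcel delivered to it.
\end{lemma}

\begin{proof}
(Setup.) Each terminal is made a \emph{producer} or a \emph{consumer} by an independent fair coin, and keeps this \emph{role} for all $T$ rounds. We use two new lanes $A$ and $B$, and one additional \emph{spare} register per vertex. A non-terminal vertex may have an \emph{owner}, which is a terminal. Initially no vertex has an owner, and terminals never have one.

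Before each round, draw a \emph{mode} uniformly from $\{1,2,3\}$. In modes 1 and 2, every vertex sends its $A$-register. In mode 3, the vertices owned by consumers send their $B$-register, and all others send their $A$-register. These choices do not depend on the current snapshot, so the procedure is blind.

After the round, apply Lemma~\ref{lem:spider} to the snapshot. Call a terminal \emph{clean} if it owns every vertex of its leg. In each spider that has a clean terminal, choose one clean terminal as the \emph{chief}. If the center is owned by a clean terminal of that spider, this terminal must be chosen. All free choices, here and below, follow a fixed rule that ignores the roles and the current mode. The records are then updated as follows.

\begin{description}
\item[Mode 1.] Each terminal $y$ that is not clean \emph{claims} one vertex $v$ of its leg that it does not own, and becomes its owner. If $y$ is a producer, shift $A$ from $y$ to $v$ with a new parcel as input, and store the output in the spare register of $v$, discarding any previous content. If $y$ is a consumer and $v$ was owned by a producer, remove the spare item of $v$, shift $A$ from $v$ to $y$ with this item as input, and deliver the output to $y$.

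\item[Mode 2.] In each spider with a chief $s$, choose another terminal $z$. If $z$ is a producer and $s$ is a consumer, shift $A$ from $z$ to $s$ with a new parcel as input, and deliver the output to $s$.

\item[Mode 3.] Consider each spider whose chief $s$ is a producer and whose center $c$ is not owned by a consumer. Shift $A$ from $s$ to $c$ with a new parcel as input, and let $a$ be the output. A copy of $a$ is \emph{issued} to every clean consumer $y$ of the spider. If $y=c$, the copy is delivered at once. Otherwise, it is the input of a shift of $B$ along the path from $c$ to $y$, with $c$ omitted, and the output is delivered to $y$.
\end{description}

(Validity.) All shifts follow paths of the spiders, and the shifts of one round are vertex-disjoint. A vertex owned by a producer always has a spare item, namely the one stored when it was last claimed. The conditions of Lemma~\ref{lem:shift} are then immediate in modes 1 and 2. In mode 3, the leg of $s$ is owned by a producer, so its vertices send $A$, as do $s$ and $c$. The leg of a clean consumer sends $B$. Since $a$ is the old content of the $A$-register of $c$, the neighbors of $c$ receive its token (if genuine) during the round. So the conditions hold in mode 3 as well. Properties 1 and 2 follow from the description, as only producers create parcels and only consumers get deliveries.

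(Counting.) Fix $y\in Z$. Let $\alpha$ count the rounds of mode 1 in which $y$ is not clean, $\beta$ the rounds of mode 2 in which $y$ is a chief, and $\gamma$ the rounds of mode 3 in which $y$ is clean but not a chief. In every round, $y$ is in exactly one of these three situations, and which one does not depend on the mode of that round. Hence
\[
\E[\alpha+\beta+\gamma]=T/3=105n.
\]
Now condition on all the modes. This determines all spiders, owners, and chiefs, while the roles remain independent fair coins. Let $\nu$ be the conditional expectation of the number of distinct parcels delivered to $y$.

Items are never duplicated within lane $A$ and the spare registers, and only new parcels enter this system. Therefore, the items that leave it, through deliveries in modes 1 and 2 or as outputs in mode 3, are pairwise distinct, and at most $n$ of them are blanks.

At least $\alpha-n$ of the claims of $y$ concern a vertex that already had an owner. That owner is not $y$, so each such claim yields a delivery to $y$ with probability $1/4$. The same is true of each round counted by $\beta$. Thus $\nu\ge(\alpha-n+\beta)/4-n$, that is,
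\begin{equation}
\label{eq:one}
4\nu\ge\alpha+\beta-5n.
\end{equation}

In a round counted by $\gamma$, the terminal $y$ is not the chief. By the choice of the chief, it does not own the center either. With probability at least $1/8$, it is a consumer while the chief and the owner of the center (if any) are producers. It then gets a delivery.

To see how many of these deliveries are useful, consider the $B$-registers of $y$ and of the vertices currently owned by $y$. No shift made for another terminal touches them. An item joins this set of registers in one of three ways: it is the initial blank of $y$, it is stored at a vertex when $y$ claims that vertex, or it is a copy issued to $y$. Each such arrival accounts for at most one delivery. So all but at most $\alpha+1$ of the deliveries to $y$ in mode 3 are copies issued to $y$, in pairwise different rounds. They are copies of distinct items, at most $n$ of which are blanks. Thus $\nu\ge\gamma/8-(\alpha+1)-n$, which gives
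\begin{equation}
\label{eq:two}
8\nu\ge\gamma-8\alpha-16n.
\end{equation}
Adding nine times~\eqref{eq:one} to~\eqref{eq:two} yields $44\nu\ge\alpha+\beta+\gamma-61n$. Taking the expectation over the modes, we obtain $\E[\nu]\ge n$.
\end{proof}

\subsubsection{Doubling technique: exchange $\to$ gossip}

Call a vertex \emph{full} if it holds all the tokens. As in the offline unicast algorithm of~\cite{DPRSV}, we repeatedly double a random set of full vertices. Lemma~\ref{lem:exchange} gives no control over the origins of the parcels. We make up for this by running it on random subsets, so that no single origin matters much.

\begin{theorem}
\label{th:blind}
A randomized blind scheduler solves $k$-gossip in $O((n+k)\log^3n)$ rounds, with high probability if $k\le n$, and in expectation for all $k$.
\end{theorem}

\begin{proof}
Let $k\le n$ and $\Lambda=\lceil C\ln n\rceil$, where $C$ is a large constant. Order the vertices uniformly at random, and make the first $\Lambda$ of them full using Lemma~\ref{lem:gather}. This takes $O(n\log^2n)$ rounds.

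Then run one \emph{stage} for each of the values $m=\Lambda,2\Lambda,4\Lambda,\dots$ smaller than $n$. Let $X$ consist of the first $m$ vertices, and $Z$ of the first $\min\{2m,n\}$. The stage consists of $\Lambda$ independent \emph{trials}. In a trial, color the vertices of $Z$ independently and uniformly with $\Lambda$ colors, and apply Lemma~\ref{lem:exchange} to each color class in turn. If a class has fewer than two vertices, wait for $T$ rounds instead. Every new parcel gets an independent, uniformly random label. The total number of rounds is $O(\Lambda^2T\log n)=O(n\log^3n)$, and each trial occupies a fixed interval of time.

Call a stage \emph{good} if, for every $y\in Z\setminus X$ and every label, a parcel with that label and with origin in $X$ is delivered to $y$. If $X$ is full at the start of a good stage, these parcels are genuine, so $Z$ is full at its end. It thus suffices to show that all stages are good with high probability.

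Fix a stage and condition on the set $Z$. Then $X$ is a uniformly random $m$-subset of $Z$, and it is independent of the movement of parcels during the stage. Fix a trial and $y\in Z$. For $z\in Z$, let $w(z)$ be the expected number of distinct parcels of origin $z$ delivered to $y$ in this trial. We have $w(y)=0$. For $z\ne y$, such deliveries require that $y$ and $z$ have the same color, so $w(z)\le T/\Lambda$. Since $|Z|>\Lambda$, the class of $y$ contains another vertex with probability at least $1/2$. Lemma~\ref{lem:exchange} then gives $\sum_{z\in Z}w(z)\ge n/2$.

As $m\ge|Z|/2$, the sum $W=\sum_{z\in X}w(z)$ has mean at least $n/4$. The Chernoff bound remains valid for sampling without replacement~\cite{Hoe}, so
\[
\Pr[W<n/8]\le\exp\Big(-\frac{n/4}{8T/\Lambda}\Big)=e^{-\Lambda/10080}.
\]
For $C$ large enough, with high probability we have $W\ge n/8$ for all stages, trials, and vertices $y$. Fix an order of the vertices for which this holds.

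Let $N\le T$ be the number of distinct parcels with origin in $X$ that are delivered to $y$ in a given trial. Then $\E[N]=W\ge n/8$. The labels are independent of the movements, so a given label is absent from these parcels with probability $\E[q^N]$, where $q=1-1/k$. By convexity, and since $q^T\le1/2$,
\[
\E[q^N]\le1-\frac{\E[N]}{T}\,(1-q^T)\le1-\frac1{5040}.
\]
The label is therefore absent in all $\Lambda$ trials with probability at most $e^{-\Lambda/5040}$. A union bound over stages, vertices, and labels completes the proof.
\end{proof}

\subsection{Summary and discussion}

By Theorems~\ref{th:lower} and~\ref{th:blind}, the complexity of $n$-gossip in the blind setting lies between $\Omega(n\log\log n)$ and $O(n\log^3n)$. The nearly quadratic lower bound of~\cite{DPRSV} thus depends on the adversary being able to react to the random choices.

Since a blind scheduler needs only the past, a second dilation removes the central control, this time at the usual multiplicative cost. Assume that the vertices have unique identifiers and know $n$ and $k$. Assume also that a message may contain, besides one token, control information of polynomial size that does not depend on the contents of the tokens.

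\begin{corollary}
\label{cor:distributed}
Under these assumptions, a fully distributed token-forwarding algorithm, in which vertices send before knowing their neighbors, solves $k$-gossip in $O((n^2+k)\log^3n)$ expected rounds.
\end{corollary}

\begin{proof}
Any information that is flooded reaches all vertices in $n-1$ rounds. First flood the identifiers, the initial positions of the tokens, and the random bits to be used. Afterwards, let every vertex flood the list of neighbors it heard in each round. Then $G_t$ is known to everyone before round $t+n$. On the rounds of any one residue class modulo $n$, all vertices can therefore simulate the same blind scheduler.

Assign a batch of at most $n$ tokens to each class. By Theorem~\ref{th:blind}, this spreads up to $n^2$ tokens in $O(n^2\log^3n)$ rounds, with probability $1-O(1/n)$. All vertices detect a failure through their simulation, and then start again with new random bits. Treat the $\lceil k/n^2\rceil$ groups of tokens one after the other.
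\end{proof}

\section{Strengthening the bounds when snapshots are known}
\label{sec:more}

A sighted scheduler can keep a separate lane for each destination, since it knows in each round which lane a vertex should send. Duplicates are then no longer an issue. We combine this with a more economical form of doubling, which we describe first.

\subsection{Choosing the destinations}

Gather the tokens at a fixed vertex $r$, using Lemma~\ref{lem:gather}. Give $r$ rank $0$, and give the other vertices the ranks $1,\dots,n-1$ in a uniformly random order. Divide the remaining time into \emph{phases} of $L$ rounds, where $L$ is chosen later. At first, only $r$ is \emph{ready}.

For each round $t$, fix a spanning tree of $G_t$ rooted at $r$, and a depth-first preorder of this tree, both depending only on $G_t$. A \emph{gap} is a maximal interval of non-ready vertices in this order. The vertex of smallest rank in a gap is a \emph{candidate}. A vertex becomes ready, for good, at the end of a phase in which it was a candidate for at least $L/2$ rounds.

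The next proof extends the classical analysis of the depth of a random search tree (see e.g.~\cite{SA}) to an order that changes over time.

\begin{lemma}
\label{lem:phases}
For every $L$, all vertices are ready after $\lceil18\log_2n\rceil$ phases, with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Let $f_t^-(y)$ and $f_t^+(y)$ be the nearest vertices of smaller rank than $y$, respectively before and after $y$ in the order of round $t$. When there is no such vertex, use $r$. If $y$ is neither ready nor a candidate, then its gap contains a vertex of smaller rank, so $f_t^-(y)$ or $f_t^+(y)$ is not ready.

Let $I_p(y)$ be $1$ if $y$ is not ready after $p$ phases, and $0$ otherwise. The previous remark gives
\[
I_p(y)\le\frac2L\sum_{t\text{ in phase }p}\Big(I_{p-1}(f_t^-(y))+I_{p-1}(f_t^+(y))\Big).
\]
The right-hand side is four times an average over a round and a sign. Iterating, $I_p(y)$ is at most $4^p$ times an average of indicators of events $z_p\ne r$. Here $z_0=y$, and $z_{i+1}=f_t^{\pm}(z_i)$ for some sign and some round $t$ of phase $p-i$. The average is over all choices of these rounds and signs.

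Fix one such choice, and let $m\ge1$. Reveal which vertices have ranks $m,\dots,n-1$. This determines the sequence $(z_i)$ up to and including its first vertex of rank less than $m$. In particular, it determines whether $\rank(z_i)=m$, and if so, it determines $z_{i+1}$. In that case, either $z_{i+1}=r$, or $m\ge2$ and the rank of $z_{i+1}$ is uniform in $\{1,\dots,m-1\}$. For $m\ge2$,
\[
\frac1{m-1}\sum_{j=1}^{m-1}j^{15}\le\frac{m^{16}}{16(m-1)}\le\frac{m^{15}}8 .
\]
It follows that $\Pr[z_p\ne r]\le\E[\rank(z_p)^{15}]\le n^{15}8^{-p}$. Hence $\E[I_p(y)]\le n^{15}2^{-p}$, and we conclude by summing over $y$.
\end{proof}

For a candidate $y$, let $x(y)$ be the ready vertex just before its gap, and let $c(y)$ be the lowest common ancestor of $x(y)$ and $y$. Note that $c(y)\ne y$. Removing $c(y)$ from the tree path between $x(y)$ and $y$ leaves an upward part $U(y)$, which is empty if $x(y)=c(y)$, and a downward part $D(y)$, which ends at $y$.

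\begin{lemma}
\label{lem:paths}
In each round, the sets $U(y)$ are pairwise disjoint. Each set $D(y)$ is contained in the gap of $y$, so these sets are pairwise disjoint as well.
\end{lemma}

\begin{proof}
Every subtree is an interval of the preorder that starts at its root. The subtree of a vertex of $U(y)$ contains $x(y)$ but not $y$. Its last ready vertex is therefore $x(y)$, which determines $y$. The subtree of a vertex $v\in D(y)$ contains $y$ but not $x(y)$. Thus $v$ comes after $x(y)$ and no later than $y$.
\end{proof}

\subsection{Sighted schedules}

As in the dilation technique, we deal with the remaining conflicts by a coloring.

\begin{theorem}
\label{th:sighted}
A randomized sighted scheduler solves $k$-gossip in $O(n\log n+k\log^2n)$ rounds, with high probability if $k\le n$, and in expectation for all $k$. In particular, an offline schedule of this length always exists.
\end{theorem}

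\begin{proof}
Let $k\le n$, $s=2n+\lceil4k\ln n\rceil$, and $L=12s$. In each round, group the candidates $y$ according to $c(y)$. For the group of a vertex $c$, let $y_0$ be its first member in preorder. Let $S_c$ be the union of $\{c\}$, $U(y_0)$, and the sets $D(y)$ of the group. These parts are disjoint, because $U(y_0)$ consists of ancestors of $x(y_0)$ (including itself), whereas the sets $D(y)$ lie in distinct gaps after $x(y_0)$.

Each $S_c$ induces a connected part of the tree whose highest vertex is $c$. By Lemma~\ref{lem:paths}, a vertex belongs to at most three of these sets. Color the sets greedily, by increasing depth of $c$, so that intersecting sets get different colors. An earlier set that meets $S_c$ must contain $c$, so three colors suffice. Pick one of the three colors uniformly at random.

We use one common lane $A$, and a lane $B_y$ for each vertex $y$. For every set $S_c$ of the chosen color, shift $A$ from $x(y_0)$ to $c$. The input is a new parcel with an independent, uniformly random label. The vertex $c$ also sends its $A$-register, that is, the output of this shift. Each $y$ in the group is then \emph{served}: a copy of this output is the input of a shift of $B_y$ along $D(y)$, whose own output is delivered to $y$. Every vertex sends at most one token.

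Readiness does not depend on the chosen colors. When $y\ne r$ becomes ready, it has been a candidate at least $6s$ times. By the Chernoff bound, it has been served at least $s$ times, except with probability $e^{-s/4}$. By Lemma~\ref{lem:shift} applied to $A$, the inputs of $B_y$ are copies of distinct items, at most $n$ of which are blanks. By the same lemma applied to $B_y$, all but at most $n$ of these inputs have been delivered. So $y$ has received at least $4k\ln n$ distinct parcels.

The movements do not depend on the labels. Hence these parcels carry all $k$ labels, except with probability at most $kn^{-4}$. With high probability, this holds for every $y$. By induction on time, all ready vertices are then full and all parcels are genuine, since only ready vertices create parcels. By Lemmas~\ref{lem:gather} and~\ref{lem:phases}, the number of rounds is $O((n+L)\log n)$.
\end{proof}

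\subsection{Offline unicast schedules}
\label{sec:unicast}

The same choice of destinations saves a logarithmic factor in the unicast bound of~\cite{DPRSV}.

\begin{theorem}
\label{th:unicast}
In the unicast variant, $k$-gossip always admits an offline schedule of length $O((n+k)\log n)$.
\end{theorem}

\begin{proof}
Let $k\le n$ and $L=2(n+k)$, and fix ranks for which the conclusion of Lemma~\ref{lem:phases} holds. In every round and for every candidate $y$, shift a lane $B_y$ along the tree path from $x(y)$ to $y$, with a new parcel as input. Each vertex of the path sends its register only to the next one. An edge used upwards has its lower endpoint in $U(y)$, and an edge used downwards has its lower endpoint in $D(y)$. By Lemma~\ref{lem:paths}, each edge is used at most once in each direction.

By the time $y$ is ready, $B_y$ has been shifted at least $n+k$ times, so it has output at least $k$ parcels. No parcel is copied, and the whole execution is known in advance. We may therefore choose the labels last, in such a way that these $k$ parcels have distinct labels. By induction on time, every ready vertex is full.
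\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

With non-strict journeys, gossip takes $k$ rounds. We have seen that, on any fixed sequence of connected snapshots, a centralized algorithm pays for strictness only by an additive $n$ and a polylogarithmic factor. This remains true if it never sees a snapshot before using it. In that case, some unbounded factor is unavoidable.

Our results do not settle the fully distributed problem when the number of tokens is moderate, since Corollary~\ref{cor:distributed} has a quadratic additive term.

\begin{open}[Distributed algorithms]
Can a fully distributed token-forwarding algorithm solve $n$-gossip in $n^{1+o(1)}$ rounds against an oblivious adversary?
\end{open}

The proof of Theorem~\ref{th:sighted} relies on the snapshots being independent of the ranks and of the labels.

\begin{open}[Determinism]
Is there a deterministic sighted scheduler that runs in near-linear time?
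\end{open}

Finally, Theorem~\ref{th:lower} concerns only the blind setting.

\begin{open}[Linear schedules]
Does an offline schedule of length $O(n+k)$ always exist?
\end{open}

\end{document}
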